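\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\tb}{\textbf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\chii}{\chi_{\mathrm{inv}}}
\newcommand{\ali}{\alpha_{\mathrm{inv}}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\sgn}{sgn}

\title{Invariant random colourings of Cayley graphs and amenability}
\author{Claude}
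\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lyons and Schramm asked whether every Cayley graph of chromatic number $k$ has an invariant random $k$-colouring. We show that the answer is no: the free group of rank two has $3$-chromatic Cayley graphs whose invariant random colourings need arbitrarily many colours. We also prove that a finitely generated group $\Gamma$ is amenable if and only if the answer is yes for all Cayley graphs of $\Gamma\times\Z$. We then transfer examples along orbit equivalence relations, obtaining on every non-amenable group an invariant random $3$-colourable graph of degree at most $d$ that needs at least a constant times $d/(\log d)^2$ colours.
\end{abstract}

\section{Introduction}

An \emph{invariant random $k$-colouring} of a Cayley graph $G$ of a group $\Gamma$ is a $\Gamma$-invariant Borel probability measure on the space of proper vertex colourings of $G$ with $k$ colours. The least $k$ for which one exists is the \emph{invariant chromatic number} $\chii(G)$ (see Section~\ref{sec:prelim} for full definitions). It is at least the chromatic number $\chi(G)$.

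This paper concerns a question raised by Lyons and Schramm in 1997 and recorded in \cite{LN}; see also \cite[Section~10]{AL} and \cite{CKT}.
\begin{quote}
\emph{Is $\chii(G)=\chi(G)$ for every Cayley graph $G$?}
\end{quote}
The answer is known to be positive when $\Gamma$ is amenable or $G$ is bipartite. In general $\chii(G)\le d+1$, where $d$ is the degree. This was observed by Schramm, and it also follows from \cite[Proposition~4.6]{KST}.

Many lower bounds are known for colourings arising from a \emph{particular} action of $\Gamma$ \cite{CK,KM}. For example, on the $d$-regular Cayley tree of a free group, a factor of i.i.d.\ needs at least a constant times $d/\log d$ colours \cite{LN}, and a Borel colouring may need $d+1$ \cite{Ma}. These trees nevertheless have $\chii=2$. A negative answer requires an obstruction common to \emph{all} probability-measure-preserving actions, and to our knowledge no Cayley graph with $\chii>\chi$ was previously known.

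We treat the question as a \emph{random expansion problem} in the sense of Wolman \cite{W}: given an invariant random structure, one asks to add further relations while keeping the joint law invariant. Such problems can fail on non-amenable groups, as happens for subshifts of finite type \cite{Pi}, monotone couplings \cite{Me} and linear extensions of partial orders \cite{GLM,A}. The colouring problem studied in \cite{W} allows $d+1$ colours and is always solvable.

We take two ideas from \cite{W}. The first is that solvability of a random expansion problem belongs to the orbit equivalence relation rather than to the acting group, so that an obstruction need only be built on one convenient group. Alpeev \cite{A} used this principle earlier for linear extensions, together with the Gaboriau--Lyons Theorem \cite{GL}. The second, used there for Ramsey's Theorem, is to rule out a random expansion by bounding the density of a set it would have to select. All of our obstructions come from bounds on the density of invariant random independent sets. Our main task is to produce such bounds for graphs that can be coloured with few colours.

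\paragraph*{Organization.} Section~\ref{sec:prelim} fixes terminology and states the results we quote. Section~\ref{sec:general} contains tools for moving colouring problems between groups, including a version of the transfer principle of \cite{W} for an inclusion of orbit equivalence relations.

The constructions are in Section~\ref{sec:examples}. The first answers the question of Lyons and Schramm with an explicit generating set.

\begin{thm}[Theorem~\ref{thm:free}]
For $n\ge2$, let $G_n$ be the Cayley graph of $\F_2=\langle a,b\rangle$ with respect to $\{a^ib^j:1\le i,j\le n\}$. Then
\[\chi(G_n)=3\qquad\text{and}\qquad \frac{n+1}{2}\le\chii(G_n)\le n+1.\]
\end{thm}

\noindent Thus $G_6$ is a counterexample. It remains one if invariance is required under all automorphisms of the graph, and it leads to counterexamples on every finitely generated group containing $\F_2$ (Corollary~\ref{cor:contains-free}).

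A different construction shows that every finitely generated non-amenable group has finite index in a group carrying a counterexample. This gives a characterization of amenability.

\begin{thm}[Theorem~\ref{thm:product} and Corollary~\ref{cor:characterization}]
For a finitely generated group $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is amenable.
\item Every Cayley graph of $\Gamma\times\Z$ satisfies $\chii=\chi$.
\item The ratio $\chii/\chi$ is bounded over the Cayley graphs of $\Gamma\times\Z$.
\end{enumerate}
The same holds with the family of groups $\Gamma\times\Z/N\Z$, $N\ge1$, in place of $\Gamma\times\Z$.
\end{thm}

Outside the bipartite case, $\chi\le\chii$ is the only relation between the two numbers, even for graphs with no short cycles.

\begin{thm}[Corollary~\ref{cor:pairs}]
For all integers $3\le j\le k$ there are Cayley graphs of free groups, of arbitrarily large girth, with $\chi=j$ and $\chii=k$.
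\end{thm}

Finally, we apply the transfer principle to invariant random graphs. On a non-amenable group, the assumption of $3$-colourability improves the general bound $d+1$ by at most a factor of order $(\log d)^2$.

\begin{thm}[Theorem~\ref{thm:random}]
For a countably infinite group $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is amenable.
\item Every invariant random $3$-colourable graph on $\Gamma$ has an invariant random $3$-colouring.
\item Every such graph has an invariant random colouring with countably many colours.
\end{enumerate}
If $\Gamma$ is non-amenable and $d\ge2$, there is such a graph of maximum degree at most $d$ whose invariant random colourings need at least $cd/(\log d)^2$ colours, where $c>0$ is an absolute constant.
\end{thm}

We do not decide whether every finitely generated non-amenable group itself has a Cayley graph with $\chii>\chi$. This and other questions are listed in Section~\ref{sec:problems}.

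\section{Preliminaries}\label{sec:prelim}

Groups are countable, graphs are simple unless called multigraphs, colourings are proper, and logarithms are natural.

\subsection{Graphs and colourings}

A \tb{$\Gamma$-graph} is a graph on $\Gamma\times V$, with $V$ finite and non-empty, that is invariant under left multiplication in the first coordinate. For $S\subseteq\Gamma\setminus\{1\}$, let $\Cay(\Gamma,S)$ be the $\Gamma$-graph on $\Gamma$ with edges $\{g,gs\}$, $s\in S$. We call it a \tb{Cayley graph of $\Gamma$} when $S$ is finite and generates $\Gamma$.

A random object is \tb{invariant} if its law is $\Gamma$-invariant. For a $\Gamma$-graph $G$, let $\chii(G)$ be the least finite $k$ such that $G$ has an invariant random $k$-colouring, or $\infty$ if there is none. The \tb{density} of an invariant random set $I\subseteq\Gamma\times V$ is
\[\frac1{|V|}\sum_{v\in V}\P[(1,v)\in I].\]
Let $\ali(G)$ be the supremum of the densities of invariant random independent sets. The densities of the classes of an invariant random colouring sum to $1$, so
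\begin{equation}\label{eq:alpha}
\chii(G)\ge 1/\ali(G).
\end{equation}
For the same reason, if $\ali(G)=0$ then $G$ has no invariant random colouring with countably many colours. If $G$ is bipartite then $\chii(G)\le2$: toss an independent fair coin for each component to choose one of its two $2$-colourings.

\subsection{Random expansions}

The group $\Gamma$ acts by left translation on the compact space of structures with universe $\Gamma$ in a given countable relational language. An \tb{invariant random structure on $\Gamma$} is an invariant Borel probability measure on this space, or a random variable with such a law. Following \cite{W}, $\Gamma$ \tb{admits random expansions} from a class $\K$ to a class $\K^*$ in a larger language if every invariant random structure in $\K$ is the reduct of one in $\K^*$.

In particular, for $k\le\aleph_0$, an \tb{invariant random $k$-colouring} of an invariant random graph $\nu$ is an invariant random pair $(\bG,c)$, where $\bG\sim\nu$ and $c$ is a $k$-colouring of $\bG$. When $\nu$ is the point mass at $\Cay(\Gamma,S)$, this agrees with the previous definition.

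\subsection{Quoted results}

Besides Hoeffding's inequality and basic facts about amenable and free groups, we use three theorems.
\begin{itemize}
\item (Kesten \cite{Ke}.) If $\Gamma$ is non-amenable and $u$ is the uniform measure on a finite symmetric generating set, then convolution by $u$ has norm less than $1$ on $\ell^2(\Gamma)$.
\item (Erd\H{o}s \cite{Er}.) There are finite graphs whose girth and chromatic number are both arbitrarily large.
\item (Gaboriau--Lyons \cite{GL}.) If $\Gamma$ is non-amenable, then $\Gamma$ and $\F_2$ have free measure-preserving Borel actions on a common standard probability space such that every $\F_2$-orbit is contained in a $\Gamma$-orbit.
\end{itemize}

\section{General results}\label{sec:general}

\subsection{Amenable groups}

We first recall the known positive result (cf.\ \cite{LN,W}).

\begin{prop}\label{prop:amenable}
Let $\Gamma$ be amenable and $k$ be finite. Every invariant random $k$-colourable graph on $\Gamma$ has an invariant random $k$-colouring. In particular, Cayley graphs of $\Gamma$ satisfy $\chii=\chi$.
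\end{prop}

\begin{proof}
The pairs $(G,c)$, with $c$ a $k$-colouring of a graph $G$ on $\Gamma$, form a compact metrizable $\Gamma$-space. The probability measures on it with a given invariant first marginal form a compact convex invariant set. This set is non-empty, because the lexicographically least $k$-colouring is a Borel function of the graph. By amenability it contains a fixed point.
\end{proof}

\subsection{Subgroups and quotients}

\begin{prop}\label{prop:subquot}
Let $S\subseteq\Gamma\setminus\{1\}$ be finite and non-empty, and put $G=\Cay(\Gamma,S)$.
\begin{enumerate}
\item If $\Gamma\le\Lambda$, then $\Cay(\Lambda,S)$ and $G$ have the same $\chi$ and the same $\chii$.
\item If $S$ generates $\Gamma$ and $\Gamma$ is a quotient of a finitely generated group $\Lambda$, then $\Lambda$ has a Cayley graph $G'$ with $\chi(G')\le\chi(G)$ and $\chii(G')\ge\chii(G)$.
\end{enumerate}
\end{prop}

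\begin{proof}
(1) The graph $\Cay(\Lambda,S)$ consists of one copy of $G$ on each coset $\lambda\Gamma$. Invariant random colourings restrict to $\Gamma$. Conversely, colour the cosets with independent samples of an invariant random colouring of $G$. The resulting law does not depend on the coset representatives, so it is $\Lambda$-invariant.

(2) Let $\pi:\Lambda\to\Gamma$ be the quotient map. The set $\pi^{-1}(S)$ generates $\Lambda$, so it is an increasing union of finite generating sets $S_m$. Each $\Cay(\Lambda,S_m)$ maps homomorphically to $G$, and so has chromatic number at most $\chi(G)$.

Suppose that all of these graphs have invariant random $k$-colourings, where $k=\chii(G)-1$. A subsequential weak limit is an invariant random $k$-colouring $c$ of $\Cay(\Lambda,\pi^{-1}(S))$. In this graph, fibres over adjacent vertices of $G$ are completely joined. Thus $g\mapsto\min c(\pi^{-1}(g))$ is an invariant random $k$-colouring of $G$, a contradiction.
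\end{proof}

\subsection{From finitely many orbits to one}

The next construction is a form of the usual free product of graphs.

\begin{prop}\label{prop:cayley}
Let $F$ be a free group and $G$ be a locally finite $F$-graph with at least one edge. Some finitely generated free group has a Cayley graph with the same girth, $\chi$ and $\chii$ as $G$.
\end{prop}

\begin{proof}
Let $F\times V$ be the vertex set of $G$. Form $\Lambda$ by adjoining free generators $t_v$, $v\in V$, to $F$, and put
\[S=\{t_u^{-1}gt_v:(1,u)\text{ is adjacent to }(g,v)\text{ in }G\},\qquad G'=\Cay(\Lambda,S).\]
For $\lambda\in\Lambda$, the injection $(g,v)\mapsto\lambda gt_v$ gives a copy of $G$ in $G'$ that depends only on $\lambda F$. Call these copies \emph{blocks}. Every edge of $G'$ lies in a block.

The incidence graph between vertices and blocks is a forest. Indeed, a cycle in it would give a relation
\[(t_{u_1}^{-1}g_1t_{v_1})\cdots(t_{u_m}^{-1}g_mt_{v_m})=1\]
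with $(g_i,v_i)\ne(1,u_i)$ and $v_i\ne u_{i+1}$, contrary to the normal form in a free product. So each edge of $G'$ lies in a unique block, and each cycle of $G'$ lies in a single block. This proves the statement about girth. Restricting to the block of the coset $F$ gives $\chi(G')\ge\chi(G)$ and $\chii(G')\ge\chii(G)$.

Conversely, suppose each block $Z$ has a colouring $c_Z$ with values in $\Z/k\Z$. Give each directed edge $(x,y)$ of $Z$ the non-zero increment $c_Z(y)-c_Z(x)$. The increments sum to zero around every cycle. They therefore come from a $k$-colouring of $G'$, unique up to an additive constant on each component. This shows $\chi(G')\le\chi(G)$. If the $c_Z$ are independent samples of an invariant random colouring of $G$, and the constants are independent and uniform, then the colouring of $G'$ is $\Lambda$-invariant. Hence $\chii(G')\le\chii(G)$.

Finally, pass to the free group $\langle S\rangle$ using Proposition~\ref{prop:subquot}(1).
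\end{proof}

\subsection{Transfer along orbit equivalence relations}

Here we adapt the argument of \cite[Section~3.4]{W} (see also \cite{A}). Let $\Gamma,\Lambda$ be infinite groups. We view a free right action $*$ of $\Lambda$ on the set $\Gamma$ as a structure on $\Gamma$, with a binary relation for each element of $\Lambda$.

\begin{lem}\label{lem:reroot}
Let $(*,\bA)$ be an invariant random structure on $\Gamma$, where $*$ is a free right action of $\Lambda$. The pull-back of $\bA$ along $\lambda\mapsto1*\lambda$ is an invariant random structure on $\Lambda$.
\end{lem}

\begin{proof}
For $\omega=(*,\bA)$, write $\Phi(\omega)$ for the pull-back and set $T_\lambda\omega=(1*\lambda)^{-1}\cdot\omega$. The action $*'$ in $T_\lambda\omega$ satisfies $1*'\lambda'=(1*\lambda)^{-1}(1*\lambda\lambda')$. It follows that
\[T_{\lambda'}T_\lambda=T_{\lambda\lambda'},\qquad \Phi(T_\lambda\omega)=\lambda^{-1}\cdot\Phi(\omega).\]
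Thus $T_\lambda$ is a Borel bijection. It agrees with an element of $\Gamma$ on each piece of a countable Borel partition, so it preserves the law of $\omega$. The second identity now gives the result.
\end{proof}

\begin{prop}\label{prop:transfer}
Suppose $\Gamma$ and $\Lambda$ have free measure-preserving Borel actions on a standard probability space $(X,\mu)$, with every $\Lambda$-orbit contained in a $\Gamma$-orbit. For each invariant random graph $\nu$ on $\Lambda$, there is an invariant random graph $\nu'$ on $\Gamma$ such that:
\begin{enumerate}
\item $\nu'$-almost every graph is a disjoint union of copies of graphs in the support of $\nu$;
\item for $k\le\aleph_0$, if $\nu'$ has an invariant random $k$-colouring, then so does $\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
For $x\in X$, define a free right action $*$ of $\Lambda$ on $\Gamma$ by
\[(g*\lambda)^{-1}\cdot x=\lambda^{-1}\cdot(g^{-1}\cdot x).\]
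It depends $\Gamma$-equivariantly on $x$, so sampling $x\sim\mu$ makes it an invariant random structure. Given $*$, pick a point $g$ in each of its orbits, and copy an independent sample of $\nu$ to that orbit along $\lambda\mapsto g*\lambda$. Let $\bG$ be the union of these graphs and $\nu'$ its law. Since $\nu$ is invariant, the choice of points does not affect the conditional law of $\bG$. Hence $(*,\bG)$ is invariant, and (1) holds.

Suppose $(\bG,c)$ is an invariant random $k$-colouring. Couple it with $(*,\bG)$ so that $*$ and $c$ are conditionally independent given $\bG$. This coupling is invariant, by uniqueness of disintegration. By Lemma~\ref{lem:reroot}, the pull-back of $(\bG,c)$ to $\Lambda$ is an invariant random $k$-coloured graph, and its underlying graph has law $\nu$.
\end{proof}

\begin{cor}\label{cor:transfer}
Let $F$ be a finitely generated free group, $G$ be an $F$-graph and $\Gamma$ be non-amenable. There is an invariant random graph on $\Gamma$ that is almost surely a disjoint union of copies of $G$, and that has an invariant random $k$-colouring ($k\le\aleph_0$) only if $G$ does.
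\end{cor}

\begin{proof}
Let $F\times V$ be the vertex set of $G$. Choose $F'\le\F_2$ of index $|V|$ and write $\F_2=\bigsqcup_{v\in V}F'h_v$. As $F'$ is free of rank at least two, we may assume $F\le F'$. Copy $G$ into $\F_2$ by $(g,v)\mapsto gh_v$. The $F'$-translates of this copy are disjoint or equal, and their union $G'$ is an $F'$-invariant graph on $\F_2$.

Let $\nu$ be the uniform measure on the finite $\F_2$-orbit of $G'$. Given an invariant random $k$-colouring of $\nu$, condition on the graph being $G'$ and restrict to the original copy. This gives an $F$-invariant random $k$-colouring of $G$. Now apply Proposition~\ref{prop:transfer} to $\nu$ and the actions supplied by the Gaboriau--Lyons Theorem.
\end{proof}

\section{Examples}\label{sec:examples}

We give three constructions, whose parameters are collected in Table~\ref{tab:summary}.

\begin{table}[ht]
\centering
\begin{tabular}{@{}llll@{}}
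\toprule
Group & Graph & $\chi$ & Lower bound for $\chii$\\
\midrule
$\F_2$ & Cayley, degree $2n^2$ & $3$ & $(n+1)/2$\\
$\Gamma\times\Z/N\Z$ & Cayley & $N$ & $N/(3\varepsilon)$\\
Free group $F$ & $F$-graph, degree $\le d$ & $\le3$ & $cd/(\log d)^2$\\
\bottomrule
\end{tabular}
\caption{The three constructions. In the second, $\Gamma$ is any finitely generated non-amenable group and $N$ is large in terms of $\Gamma$ and $\varepsilon$.}
\label{tab:summary}
\end{table}

\subsection{The free group of rank two}

For $2\le n\le\infty$, let $S_n$ be the set of all $a^ib^j\in\F_2$ with $i,j$ positive integers at most $n$, and let $G_n=\Cay(\F_2,S_n)$. The set $S_n$ generates $\F_2$, since it contains $ab$ and $ab^2$.

\begin{thm}\label{thm:free}
For $2\le n\le\infty$ we have $\chi(G_n)=3$ and $\ali(G_n)\le2/(n+1)$. For finite $n$,
\[(n+1)/2\le\chii(G_n)\le n+1.\]
\end{thm}

\begin{proof}
Write $g\ne1$ as an alternating product of $m$ non-trivial powers of $a$ and $b$, called syllables. Set $\ell(g)=m$ if the first syllable is a power of $a$, and $\ell(g)=-m$ otherwise. Set $\ell(1)=0$. Label the edges $\{2k,2k+1\}$ of the line $\Z$ by $a$ and the remaining edges by $b$. The path from $0$ to $\ell(g)$ then lists the types of the syllables of $g$.

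Right multiplication of $h$ by a non-trivial power of $a$ adds a syllable, deletes one, or alters the last one. In the first two cases, $\ell$ moves across the $a$-edge at $\ell(h)$. In the third case $\ell$ is unchanged, and $h$ ends in a power of $a$. The same holds for $b$.

Every edge of $G_n$ has the form $\{ha^{-i},hb^j\}$. The two edges of $\Z$ at $\ell(h)$ lead in opposite directions, and $h$ cannot end in powers of both letters. Hence
\[|\ell(ha^{-i})-\ell(hb^j)|\in\{1,2\},\]
and $\ell\bmod3$ is a colouring. A $2$-colouring would give a homomorphism $\F_2\to\Z/2\Z$ sending each of $ab,a^2b,ab^2$ to $1$, which is impossible. So $\chi(G_n)=3$.

Now let $n$ be finite and $I$ be an invariant random independent set. Put
\begin{align*}
I_a&=\{h\in I:ha^{-i}\notin I\text{ for }1\le i\le n\},\\
I_b&=\{h\in I:hb^{j}\notin I\text{ for }1\le j\le n\}.
\end{align*}
Since $ha^{-i}$ and $hb^j$ are adjacent, $I=I_a\cup I_b$. The invariant random set $I_a$ contains at most one of $1,a,\dots,a^n$, so its density is at most $1/(n+1)$. The same argument applies to $I_b$. Thus $\ali(G_n)\le2/(n+1)$, and letting $n\to\infty$ gives $\ali(G_\infty)=0$.

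The lower bound on $\chii(G_n)$ follows from \eqref{eq:alpha}. For the upper bound, colour $g$ by its exponent sum in $a$ plus a uniformly random constant, modulo $n+1$.
\end{proof}

\begin{cor}\label{cor:contains-free}
If $\Gamma$ is generated by $m$ elements and contains $\F_2$, then it has Cayley graphs with $\chi\le3(2m+1)$ and arbitrarily large $\chii$.
\end{cor}

\begin{proof}
Add $S_n$ to the $m$ generators. The original Cayley graph is $(2m+1)$-colourable and $\Cay(\Gamma,S_n)$ is $3$-colourable, so the product colouring gives the upper bound. The lower bound follows from Theorem~\ref{thm:free} and Proposition~\ref{prop:subquot}(1).
\end{proof}

\begin{rmk}
The colouring above is a relative of the familiar partition of a tree into three induced star forests by depth modulo $3$, and the density bound is Poincar\'e recurrence applied twice. Indeed, $S_\infty$ is a set of measurable recurrence: if $\F_2$ preserves a probability measure $\mu$ and $\mu(A\cap sA)=0$ for all $s\in S_\infty$, then $\{g:g^{-1}x\in A\}$, for $x\sim\mu$, is an invariant random independent set, so $\mu(A)=0$. By Proposition~\ref{prop:amenable}, a set of measurable recurrence in an amenable group cannot define a finitely colourable graph. K\v{r}\'{\i}\v{z} \cite{Kr} separated these notions in the opposite direction in $\Z$.
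\end{rmk}

\subsection{Products with a cyclic group}

Throughout this subsection, $\Gamma$ is a finitely generated non-amenable group and $\varepsilon>0$.

\begin{thm}\label{thm:product}
For all sufficiently large $N$, the group $\Gamma\times\Z/N\Z$ has a Cayley graph $G$ with $\chi(G)=N$ and $\ali(G)\le3\varepsilon/N$.
\end{thm}

We will find an order on $\Gamma$ in which each point precedes most of its neighbours, and encode it by differences in $\Z/N\Z$. An independent set then carries an orientation with a similar imbalance. By mass transport, this is compatible with invariance only if the set is very sparse.

\begin{lem}\label{lem:weights}
There is a symmetric probability measure $w$ on $\Gamma$, whose support $R$ is a finite generating set containing $1$, such that:
\begin{enumerate}
\item $w(H)\le\varepsilon$ for every abelian subgroup $H\le\Gamma$;
\item for some linear order $\prec$ on $\Gamma$, the sets $B(g)=\{t\in R:gt\prec g\}$ satisfy $w(B(g))\le\varepsilon$ for all $g\in\Gamma$;
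\item $\sum_tw(t)\,\P[1,t\in O]\ge\P[1\in O]^2$ for every invariant random set $O\subseteq\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u$ be uniform on a finite symmetric generating set containing $1$. By Kesten's Theorem, there is a convolution power $v$ of $u$ such that $w=v*v$ has norm at most $\varepsilon$ on $\ell^2(\Gamma)$. Testing on indicator functions gives
\begin{equation}\label{eq:sparse}
\sum_{g\in A}w(\{t:gt\in A\})\le\varepsilon|A|\qquad\text{for all finite }A\subseteq\Gamma.
\end{equation}
Letting $A$ run through a F\o lner sequence of $H$ proves (1).

By \eqref{eq:sparse}, every non-empty finite $A$ contains some $g$ with $w(\{t:gt\in A\})\le\varepsilon$. Declare $g$ the largest element and repeat with $A\setminus\{g\}$. This orders $A$ so that $w(\{t:gt\in A,\ gt\prec g\})\le\varepsilon$ for all $g\in A$. A pointwise limit of these orders along an exhaustion of $\Gamma$ satisfies (2).

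For (3), invariance shows that the left side is the second moment of $v(O)$, whose mean is $\P[1\in O]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Fix $w,R,\prec$ as in the lemma. Let $\kappa$ be a colouring of $\Cay(\Gamma,R^4\setminus\{1\})$ with finitely many colours. Then $\kappa$ is injective on each set $gR^2$. The data
\[\big(B(g),\ (\kappa(gr))_{r\in R^2}\big)\]
take finitely many values as $g$ varies. Number these values $1,\dots,m$, and set $f(g)=4^i$ if $g$ has the $i$-th value. Let $N>3\cdot4^m$ and regard $f$ as a map to $\Z/N\Z$. It has two properties:
\begin{enumerate}
\item[(a)] If $f(g)=f(h)$, then $B(g)=B(h)$ and $\kappa(gr)=\kappa(hr)$ for all $r\in R^2$. In particular, $f(gt)\ne f(g)$ for $t\in R\setminus\{1\}$.
\item[(b)] A sum of two or three values of $f$ determines its summands up to order, by uniqueness of base $4$ expansions.
\end{enumerate}
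For $r\in R^2$, let $D_r=\{f(gr)-f(g):g\in\Gamma\}$. Define
\[S=\{(r,z):r\in R^2,\ z\notin D_r\},\qquad G=\Cay(\Gamma\times\Z/N\Z,S).\]
Since $D_1=\{0\}$, the set $S$ omits the identity, and every fibre $\{g\}\times\Z/N\Z$ is a clique. Since also $|D_r|\le m^2<N$, the set $S$ generates the group. By the definition of $D_r$, the map $(g,z)\mapsto z-f(g)$ is a colouring. So $\chi(G)=N$.

Let $I$ be an independent set. It meets each fibre at most once, so it is the graph of a function $\phi:O\to\Z/N\Z$ with $O\subseteq\Gamma$. Independence says that
\begin{equation}\label{eq:section}
\phi(xr)-\phi(x)\in D_r\qquad\text{whenever }r\in R^2\text{ and }x,xr\in O.
\end{equation}
For $x,xt\in O$ with $t\in R\setminus\{1\}$, call $g$ a \emph{witness} for $(x,xt)$ if
\[\phi(xt)-\phi(x)=f(gt)-f(g).\]
Witnesses exist by \eqref{eq:section}. By (b) and the fact that $f(gt)\ne f(g)$, all witnesses have the same value $f(g)$, and hence the same set $B(g)$. We may therefore write $x\to xt$ if $gt\prec g$ for one, or equivalently every, witness $g$.

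If $g$ is a witness for $(x,xt)$, then $gt$ is a witness for $(xt,x)$. So exactly one of $x\to xt$ and $xt\to x$ holds. Both $O$ and the relation $\to$ depend $\Gamma$-equivariantly on $I$.

\begin{claim}\label{claim:out}
For each $x\in O$, the set $W=\{t\in R\setminus\{1\}:x\to xt\}$ has $w(W)\le\varepsilon$.
\end{claim}

\begin{proof}
For $t\in W$, choose a witness $g_t$ for $(x,xt)$, and put $p_t=f(g_t)$ and $q_t=f(g_tt)$. Then $p_t\ne q_t$ and $t\in B(g_t)$. If all the $p_t$ are equal, then $W$ is contained in a single set $B(g)$, and we are done.

Consider any $s,t\in W$ with $p_s\ne p_t$, and let $r=s^{-1}t$. By \eqref{eq:section} applied to $xs$ and $xt$, there is an $h$ with $(q_t-p_t)-(q_s-p_s)=f(hr)-f(h)$. That is,
\[q_t+p_s+f(h)=p_t+q_s+f(hr).\]
By (b), we must have $p_s=f(hr)$ and $p_t=f(h)$, and so $q_s=q_t$. Applying (a) to these three equalities gives
\[\kappa(g_tts^{-1})=\kappa(g_s)=\kappa(hr)=\kappa(g_ts^{-1}t).\]
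As $\kappa$ is injective on $g_tR^2$, the elements $s$ and $t$ commute. We have shown that
\begin{equation}\label{eq:commute}
p_s\ne p_t\implies q_s=q_t\text{ and }st=ts.
\end{equation}

Suppose now that $p_s\ne p_t$ for some $s,t\in W$. Every $p_u$ differs from one of $p_s,p_t$, so by \eqref{eq:commute} all the $q_u$ are equal. It follows that the $p_u$ are pairwise distinct: if $p_u=p_{u'}$ and $q_u=q_{u'}$, then (a) gives $\kappa(g_{u'}u)=\kappa(g_uu)=\kappa(g_{u'}u')$, whence $u=u'$. By \eqref{eq:commute} again, $W$ generates an abelian subgroup, and Lemma~\ref{lem:weights}(1) applies.
\end{proof}

Finally, let $I$ be an invariant random independent set and put $\beta=\P[1\in O]$, so that $I$ has density $\beta/N$. Invariance gives $\P[t\to1]=\P[1\to t^{-1}]$. Using Lemma~\ref{lem:weights}, the symmetry of $w$ and Claim~\ref{claim:out}, we get
\[\beta^2\le\sum_tw(t)\,\P[1,t\in O]=w(1)\beta+2\sum_{t\ne1}w(t)\,\P[1\to t]\le3\varepsilon\beta.\]
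Hence $\beta\le3\varepsilon$.
\end{proof}

\begin{cor}\label{cor:characterization}
Let $\Lambda$ be a finitely generated group. If $\Lambda$ is amenable, then $\chii=\chi$ for all Cayley graphs of $\Lambda\times\Z$ and of the groups $\Lambda\times\Z/N\Z$. Otherwise, $\chii/\chi$ is unbounded on each of these two families of graphs.
\end{cor}

\begin{proof}
The first assertion is Proposition~\ref{prop:amenable}. The second follows from Theorem~\ref{thm:product} and \eqref{eq:alpha}, together with Proposition~\ref{prop:subquot}(2) for the quotient maps $\Lambda\times\Z\to\Lambda\times\Z/N\Z$.
\end{proof}

\subsection{Graphs of bounded degree}

The invariant chromatic number of $G_n$ is of the order of the square root of its degree. With finitely many orbits of vertices we can come much closer to the upper bound.

\begin{thm}\label{thm:degree}
There is an absolute constant $C$ with the following property. For all $d\ge2$ and $n\ge3$, there are a finitely generated free group $F$ and a $3$-colourable $F$-graph $G$, of maximum degree at most $d$ and girth at least $n$, such that every $F$-orbit of vertices is independent and
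\[\ali(G)\le C(\log d)^2/d.\]
\end{thm}

We first construct a $3$-colourable graph of very large degree, and then thin it out at random in the manner of Erd\H{o}s \cite{Er}. Fix $0<\delta<1/2$ and set
\[L=\lceil32\log(1/\delta)\rceil,\qquad r=\lceil32/\delta\rceil,\qquad D=\lceil\delta^{-1}(2\log(e/\delta)+1)\rceil.\]
Let $F$ be free on a finite set $X$, which will be large in terms of $\delta$ and $n$, and let $|g|$ denote word length. For a non-empty word $w$ in $X\cup X^{-1}$, put $\sgn w=1$ if its last letter is in $X$, and $\sgn w=-1$ otherwise. The sign of a group element is that of its reduced word, and the identity has sign $1$.

Let $\Theta$ be the set of tuples $\theta=(\theta_1,\dots,\theta_L)$ of reduced words of length $r$ with pairwise distinct first letters. For large $X$,
\begin{equation}\label{eq:half}
\text{$L$ independent uniform words of length $r$ lie in $\Theta$ with probability at least $1/2$,}
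\end{equation}
where uniform words are not required to be reduced. The \tb{ports} of $(g,\theta)\in F\times\Theta$ are the pairs $(g\theta_l,\sgn\theta_l)$, $1\le l\le L$. Define an $F$-graph $G^0$ on $F\times\Theta$ by joining two vertices whenever, for some $m\in F$, one has the port $(m,1)$ and the other has the port $(m,-1)$. The first coordinates of adjacent vertices differ by a reduced word of length $2r$, so there are no loops.

\begin{lem}\label{lem:three}
The graph $G^0$ is $3$-colourable.
\end{lem}

\begin{proof}
Call a port $(m,\eta)$ of $v=(g,\theta)$ \emph{upper} if $|g|=|m|+r$. At most one $\theta_l$ can cancel against $g$, so $v$ has at most one upper port. When it exists, denote it by $u(v)$.

Suppose $v=(g,\theta)$ and $v'=(g',\theta')$ are joined through the ports $(m,\eta)$ and $(m,-\eta)$, so that $g=m\theta_l^{-1}$ and $g'=m(\theta'_{l'})^{-1}$ for some $l,l'$. The two words multiplying $m$ begin with different letters, so at least one of them does not cancel against $m$. Thus at least one of the two ports is upper. In particular, the vertices without an upper port form an independent set, and it suffices to $2$-colour the remaining vertices.

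Assume that both $u(v)$ and $u(v')$ exist. If both joining ports are upper, then $u(v)=(m,\eta)$ and $u(v')=(m,-\eta)$. Otherwise we may assume that $u(v')=(m,-\eta)$, while $u(v)=(m_0,\eta_0)$ comes from an index $l_0\ne l$. Then
\[m=m_0\,\theta_{l_0}^{-1}\,\theta_l\]
is reduced as written. Hence $\eta=\sgn m$, and $u(v)$ is determined by $m$: the word $m_0$ is obtained by deleting the last $2r$ letters of $m$, and $\eta_0$ is opposite to the sign of the first deleted letter. For any $m$ with $|m|\ge2r$, write $\rho(m)$ for the pair given by this rule.

We now $2$-colour $F\times\{\pm1\}$ by recursion on word length. Give $(m,-\sgn m)$ the colour not used on $\rho(m)$, choosing arbitrarily if $|m|<2r$, and give $(m,\sgn m)$ the other colour. In both cases above, $u(v)$ and $u(v')$ receive different colours. So we may give each remaining vertex the colour of its upper port.
\end{proof}

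The obstruction to invariant colourings is that an invariant choice of signs cannot predict the last letter of a long random word.

\begin{lem}\label{lem:signs}
Let $\sigma:F\to\{\pm1\}$ be an invariant random function, and let $\theta\in\Theta$ be uniform and independent of $\sigma$. Call $l$ \emph{bad} if $\sigma(\theta_l)\ne\sgn\theta_l$. The probability that fewer than $L/4$ indices are bad is at most $3\delta$.
\end{lem}

\begin{proof}
Work in $L^2$ of the law of $\sigma$, with the unitary representation $(U_g\xi)(\sigma)=\xi(g^{-1}\cdot\sigma)$. For $\xi(\sigma)=\sigma(1)$ we have $\|\xi\|=1$ and $(U_g\xi)(\sigma)=\sigma(g)$. Put
\[M=\frac1{|X|}\sum_{x\in X}U_x,\qquad A=\frac{M+M^*}2,\qquad B=\frac{M-M^*}2.\]
Let $\psi(\sigma)$ be the average of $\sigma(w)\sgn w$ over all words $w$ of length $r$. Then $\psi=A^{r-1}B\xi$. The operator $A$ is self-adjoint and
\[A^2+BB^*=\tfrac12(MM^*+M^*M)\le1.\]
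By the spectral theorem,
\[\E[\psi^2]\le\|A^{r-1}BB^*A^{r-1}\|\le\|A^{2r-2}(1-A^2)\|\le\max_{0\le t\le1}t^{r-1}(1-t)\le\frac1r.\]
So $\P[\psi>1/4]\le16/r\le\delta/2$.

If $\psi(\sigma)\le1/4$, then a uniform word $w$ satisfies $\sigma(w)\ne\sgn w$ with probability at least $3/8$. By Hoeffding's inequality, the probability that fewer than $L/4$ of $L$ independent uniform words do so is then at most $e^{-L/32}\le\delta$. The total probability for independent words is thus at most $3\delta/2$. By \eqref{eq:half}, conditioning the tuple to lie in $\Theta$ at most doubles it.
\end{proof}

Let $P^\pm=\{(\theta,l):\theta\in\Theta,\ \sgn\theta_l=\pm1\}$. Inverting every letter exchanges these sets, so both have size $p=L|\Theta|/2$. Given a bipartite multigraph $H$ between $P^+$ and $P^-$, let $\bar H$ be the multigraph on $\Theta$ obtained by identifying all $(\theta,l)$ with the same $\theta$. We count loops and double edges as cycles.

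\begin{lem}\label{lem:thin}
For large $X$, there is a union $H$ of $D$ perfect matchings between $P^+$ and $P^-$ such that:
\begin{enumerate}
\item any $Q^+\subseteq P^+$ and $Q^-\subseteq P^-$, both of size at least $\delta p$, are joined by an edge;
\item the set $\Theta'$ of vertices on no cycle of $\bar H$ of length less than $n$ has $|\Theta'|\ge\frac56|\Theta|$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose the matchings uniformly and independently, and let $s=\lceil\delta p\rceil$. The probability that (1) fails is at most
\[\binom ps^2(1-s/p)^{sD}\le(e/\delta)^{2s}e^{-\delta sD}\le e^{-s}<1/2.\]
A $j$-cycle of $\bar H$ is specified by its $j$ vertices, two indices at each vertex, and a matching for each edge. When $p\ge2j$, the expected number of $j$-cycles is therefore at most
\[(|\Theta|L^2D)^j(p-j)^{-j}\le(4LD)^j.\]
So with probability at least $1/2$ we have $|\Theta\setminus\Theta'|\le2\sum_{j<n}j(4LD)^j$. This bound does not depend on $X$, whereas $|\Theta|\to\infty$ as $|X|\to\infty$.
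\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Fix $H$ and $\Theta'$ as in Lemma~\ref{lem:thin}. Define an $F$-graph $G$ on $F\times\Theta'$ by joining
\[(m\theta_l^{-1},\theta)\quad\text{and}\quad(m(\theta'_{l'})^{-1},\theta')\]
for every $m\in F$ and every edge $\{(\theta,l),(\theta',l')\}$ of $H$ with $\theta,\theta'\in\Theta'$. This is a subgraph of $G^0$, so it is $3$-colourable by Lemma~\ref{lem:three}. Projection to $\Theta'$ makes $G$ a covering graph of the restriction of $\bar H$ to $\Theta'$. Hence $G$ has maximum degree at most $LD$ and girth at least $n$, and its orbits are independent.

Let $I$ be an invariant random independent set of $G$. For $m\in F$, put
\[Q^\pm(m)=\{(\theta,l)\in P^\pm:(m\theta_l^{-1},\theta)\in I\}.\]
No edge of $H$ joins these two sets, so one of them has size less than $\delta p$. Let $\sigma(m)=1$ if $|Q^-(m)|<\delta p$, and $\sigma(m)=-1$ otherwise. Then $(I,\sigma)$ is invariant and $|Q^{-\sigma(m)}(m)|<\delta p$. Translating each summand gives
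\begin{align*}
\sum_{\theta,l}\P[(1,\theta)\in I,\ \sigma(\theta_l)\ne\sgn\theta_l]
&=\sum_{\theta,l}\P[(\theta_l^{-1},\theta)\in I,\ \sigma(1)\ne\sgn\theta_l]\\
&=\E\,|Q^{-\sigma(1)}(1)|\le\delta L|\Theta|/2.
\end{align*}
Choose $\theta\in\Theta$ uniformly and independently of $I$. By Markov's inequality, the probability that $(1,\theta)\in I$ and at least $L/4$ indices are bad is at most $2\delta$. Together with Lemma~\ref{lem:signs}, this gives $\P[(1,\theta)\in I]\le5\delta$. As $|\Theta'|\ge\frac56|\Theta|$, we conclude that $\ali(G)\le6\delta$.

There is an absolute constant $C_0\ge3$ such that $LD\le C_0\delta^{-1}(\log(1/\delta))^2$ for all $\delta<1/2$. Given $d$, put $\delta=C_0(\log d)^2/d\ge1/d$. If $\delta<1/2$, then $LD\le d$, and $G$ is as required with $C=6C_0$. Otherwise $6\delta>1$ and an edgeless graph will do.
\end{proof}

\begin{cor}\label{cor:pairs}
For all integers $3\le j\le k$ and $n\ge3$, some finitely generated free group has a Cayley graph of girth at least $n$ with $\chi=j$ and $\chii=k$.
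\end{cor}

\begin{proof}
Take an $F$-graph from Theorem~\ref{thm:degree}, with $d$ so large that $\chii\ge k$, and delete its orbits of vertices one at a time. Each deletion lowers $\chii$ by at most one, since the deleted orbit can be given a new colour. When one orbit remains, $\chii=1$. So at some stage we have a $3$-colourable $F$-graph of girth at least $n$ with $\chii=k$.

By Erd\H{o}s's Theorem, after deleting vertices if necessary, there is a finite graph of girth at least $n$ and chromatic number $j$. Add disjoint copies of it indexed by $F$. The resulting $F$-graph has $\chi=j$ and $\chii=k$, and Proposition~\ref{prop:cayley} finishes the proof.
\end{proof}

\subsection{Invariant random graphs}

Let $\K$ be the class of $3$-colourable graphs, and let $\K^*_k$ be the class of such graphs equipped with a $k$-colouring.

\begin{thm}\label{thm:random}
For a countably infinite group $\Gamma$, the following are equivalent:
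\begin{enumerate}
\item $\Gamma$ is amenable;
\item $\Gamma$ admits random expansions from $\K$ to $\K^*_3$;
\item $\Gamma$ admits random expansions from $\K$ to $\K^*_{\aleph_0}$.
\end{enumerate}
If $\Gamma$ is non-amenable, then for all $d\ge2$ and $n\ge3$ there is an invariant random $3$-colourable graph on $\Gamma$, of maximum degree at most $d$ and girth at least $n$, with no invariant random colouring using fewer than $d/(C(\log d)^2)$ colours.
\end{thm}

\begin{proof}
Proposition~\ref{prop:amenable} gives $(1)\implies(2)$, and $(2)\implies(3)$ is immediate. Let $\Gamma$ be non-amenable. By Theorem~\ref{thm:free}, the graph $G_\infty$ is $3$-colourable and has no invariant random colouring with countably many colours. Corollary~\ref{cor:transfer} applied to $G_\infty$ shows that (3) fails. The last assertion follows from the same corollary, Theorem~\ref{thm:degree} and \eqref{eq:alpha}.
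\end{proof}

\section{Problems}\label{sec:problems}

The cyclic factor in Theorem~\ref{thm:product} is what turns the single function $f$ into a colouring of the whole group. We do not know how to do without it.

\begin{prob}
Does every finitely generated non-amenable group have a Cayley graph with $\chii>\chi$?
\end{prob}

Proposition~\ref{prop:cayley} increases the degree, so the bound in Theorem~\ref{thm:degree} does not pass to Cayley graphs. For these, our best lower bound is of order $\sqrt d$.

\begin{prob}
How large can $\chii$ be for a $3$-colourable Cayley graph of degree $d$? Can $(\log d)^2$ be replaced by $\log d$ in Theorem~\ref{thm:degree}?
\end{prob}

The graph $G_6$ has degree $72$, and we have not tried to optimize this.

\begin{prob}
What is the least degree of a Cayley graph with $\chii>\chi$?
\end{prob}

\end{document}
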